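\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}

\title{Efficient Contention Resolution with Limited Feedback:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider $n$ selfish players who share a channel and learn only whether
their own transmissions succeed. The main theorem of Christodoulou, Gairing,
Nikoletseas, Raptopoulos and Spirakis (2016) gives, for each constant
$\beta\in(0,1)$, an age-based equilibrium protocol that serves everybody
within $n(1+e/(1-\beta))$ slots, except with probability
$\exp(-\Omega(\sqrt n))$. We prove this guarantee by checking that one
potential does not increase in expectation during one slot. The proof has no
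phases, no union bound and no separate treatment of the last players, and it
quotes no concentration inequality. It gives $(e+\varepsilon)n$ slots and
failure probability $\exp(-\Omega(n/\log n))$.

Our transmission probabilities differ from the original ones, and some change
is necessary: the original protocol meets the guarantee if and only if
$\beta>\beta^*\approx0.330$. The same potential proves the guarantee for that
protocol throughout this range.

\medskip\noindent\textbf{Keywords:} contention resolution, age-based
protocols, potential functions
\end{abstract}

\section{Introduction}
\label{sec:intro}

In \emph{contention resolution}, each of $n$ users has a packet to send over a
common channel, and a packet gets through only in a time slot in which nobody
else transmits. The weakest standard form of feedback is the
\emph{acknowledgment}: a user is told when her own packet gets through, and is
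told nothing else. An \emph{age-based} protocol copes with this by fixing a
transmission probability for every slot in advance.

Christodoulou, Gairing, Nikoletseas, Raptopoulos and Spirakis~\cite{CGNRS16}
study this setting when the users are selfish players who minimize their
expected waiting time. Their main theorem~\cite[Section~5]{CGNRS16} makes the
following guarantee, by means of an explicit protocol $\cQ_\beta$.
\begin{quote}
$(\star)$ For every constant $\beta\in(0,1)$ and all large $n$, there is an
anonymous age-based equilibrium protocol with a deadline
$t_0\le n\bigl(1+\frac{e}{1-\beta}\bigr)$ under which all players succeed
before $t_0$, except with probability $\exp(-\Omega(\sqrt n))$.
\end{quote}
Their argument cuts time into $\Theta(\log n)$ intervals. One lemma compares
the number of successes in an interval with a binomial variable and applies a
Chernoff bound. That bound weakens as players leave, so a second lemma handles
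the last $\sqrt n$ players in a special interval. A union bound joins the
pieces.

\subsection{Our Results}
\label{sec:results}

Section~\ref{sec:protocol} contains a complete proof of $(\star)$ for every
$\beta$. As in~\cite{CGNRS16}, the players transmit with probability $1/m_t$,
where $m_t$ is a predetermined overestimate of the number $r_t$ of players
still waiting. We lower $m_t$ a little in every slot, by a single rule, until
it reaches $1$. The rule is chosen so that, for a parameter $K$, the potential
\[
\Phi_t=\exp\bigl(K\min\{r_t/m_t,\,1\}\bigr)
\]
does not increase in expectation. When $m_t=1$, even one remaining player puts
$\Phi_t$ at its maximum, and Markov's inequality finishes the proof. The
resulting deadline and failure probability are both smaller than those in
$(\star)$.

Section~\ref{sec:intervals}, which is not needed for $(\star)$, concerns
$\cQ_\beta$ itself. The argument in~\cite{CGNRS16} lacks its base case: the
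lemma applied to the first interval assumes at most $\beta n$ waiting players,
whereas there are $n$. This affects the statement. We show that $\cQ_\beta$ is
not efficient when $\beta\le\beta^*\approx0.330$, so no proof of $(\star)$ can
retain it for all $\beta$. For every $\beta>\beta^*$ we derive the theorem
of~\cite{CGNRS16}, with its protocol unchanged, from the same potential. Only
the negative result is deferred to the Appendix.

\subsection{Related Work}
\label{sec:related}

The game, and the use of a deadline to obtain an equilibrium, are due to Fiat,
Mansour and Nadav~\cite{FMN07}, who assume richer feedback. Work
following~\cite{CGNRS16} treats persistent deviations among three
players~\cite{CGNRS17} and extends efficient deadline protocols to several
channels~\cite{CMS18}.

For obedient users, raising the transmission rate geometrically to finish in
linear time goes back to Greenberg and Leiserson~\cite{GL85} and to
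Ger\'eb-Graus and Tsantilas~\cite{GT92}; see also~\cite{BFHKL05}.
Fern\'andez Anta, Mosteiro and Mu\~noz~\cite{FMM11} give a short analysis of
this \emph{sawtooth} technique. It uses Poisson approximation and a Chernoff
bound in each window, and a separate argument for the last users. Their
protocol does not need to know $n$, but it is not age-based, and its stated
time and failure bounds are weaker than $(\star)$. Recent papers address
staggered arrivals~\cite{CCDKPP26} and adversarial scheduling~\cite{BFK26}.

The ingredients of our proof are classical. Exponential potentials are the
basis of Hajek's drift analysis~\cite{Haj82}. Small multiplicative updates
that keep the traffic near its best level are used by Hajek and van
Loon~\cite{HvL82} and by Chang, Jin and Pettie~\cite{CJP19}, in both cases
driven by channel feedback. What we add is a feedback-free update matched to a
capped potential, so that the same inequality applies from $n$ players down to
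one.

\section{Model}
\label{sec:model}

\noindent\textbf{Game structure.} We use the model of~\cite{CGNRS16}. There
are $n$ players, all of whom know $n$, and slots $t=1,2,\dots$. A player is
\emph{pending} until she is the only one to transmit in some slot. She then
leaves, and the index of that slot is her \emph{latency}. Let $r_t$ be the
number of players pending at the start of slot $t$, so that $r_1=n$.

\medskip\noindent\textbf{Transmission protocols.} An anonymous
\emph{age-based} protocol is a sequence $(p_t)_{t\ge1}$: in slot $t$, each
pending player transmits independently with probability $p_t$. It has
\emph{deadline} $t_0$ if $p_t=1$ for all $t\ge t_0$. For real $m\ge0$ and
$0<p<1$, put
\[
\sigma(m,p)=mp(1-p)^{m-1}.
\]
A slot with $r$ pending players and transmission probability $p$ has a success
with probability $\sigma(r,p)$. The ratio $\sigma(m,p)/m$ decreases in $m$,
and $\sigma(m,1/m)=(1-1/m)^{m-1}\ge1/e$ for $m>1$.

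\medskip\noindent\textbf{Efficiency and equilibria.} A protocol is
\emph{efficient} if, with probability tending to $1$, all players succeed
within $O(n)$ slots. It is in \emph{equilibrium} if no pending player,
whatever her personal transmission history, can lower her conditional expected
latency by deviating alone.

\section{An efficient protocol without phases}
\label{sec:protocol}

Protocol $\cP$ has two real parameters, $M>n$ and $K>0$. It uses $p_t=1/m_t$,
where
\begin{equation}\label{eq:protocol}
m_1=M,\qquad
m_{t+1}=\max\Bigl\{1,\ \frac{m_t}{1+x_t}\Bigr\},\qquad
x_t=\frac{1}{e(m_t+K)}.
\end{equation}
Its deadline $t_0$ is the first $t$ with $m_t=1$. To bound $t_0$, note that
whenever $m_{t+1}>1$, the quantity $m_t+K\ln m_t$ drops by
\[
\frac{m_tx_t}{1+x_t}+K\ln(1+x_t)\ \ge\ \frac{(m_t+K)x_t}{1+x_t}
\ =\ \frac{1}{e+ex_t}\ \ge\ \frac{1}{e+1/K}.
\]
There are $t_0-2$ such steps, and the quantity stays at least $1$. Hence
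\begin{equation}\label{eq:deadline}
t_0\le(e+1/K)(M+K\ln M).
\end{equation}

For $n\ge3$, protocol $\cP$ is in equilibrium for the reason given
in~\cite{CGNRS16}. Whatever a pending player has observed and whatever she
does next, with positive probability two of the others transmit in every slot
before $t_0$, and hence in every slot forever. Her expected latency is thus
infinite under every strategy, and no deviation lowers it.

Efficiency rests on the following lemma. It says that an overestimate of $r_t$
which falls slowly enough is likely to remain an overestimate.

\begin{lemma}\label{lem:potential}
Let all players use an age-based protocol with $0<p_t<1$ for $t<T$. Suppose
that the numbers $K>0$ and $m_1\ge\dots\ge m_T>0$ satisfy
\begin{equation}\label{eq:slow}
\frac{m_t}{m_{t+1}}\le1+\frac{\sigma(m_t,p_t)}{m_t+K}
\qquad\text{for all }t<T.
\end{equation}
Then $\Pr(r_T\ge m_T)\le\exp\bigl(-K(1-n/m_1)\bigr)$.
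\end{lemma}

\begin{proof}
Let $\Phi_t=\exp(K\min\{r_t/m_t,1\})$. We claim that
$\E[\Phi_{t+1}\mid r_t]\le\Phi_t$ for $t<T$. If $r_t\ge m_t$ this is clear,
since $\Phi_t$ has its largest possible value $e^K$. Otherwise, let $Y$
indicate a success in slot $t$. Given $r_t$, it equals $1$ with probability
$q=\sigma(r_t,p_t)\ge(r_t/m_t)\,\sigma(m_t,p_t)$. By~\eqref{eq:slow},
\[
\frac{r_{t+1}}{m_{t+1}}=\frac{r_t-Y}{m_{t+1}}
\le\frac{r_t}{m_t}+\frac{q}{m_t+K}-\frac{Y}{m_t}.
\]
Put $z=qK/(m_t+K)$. Since $e^{-K/m_t}\le m_t/(m_t+K)$, we obtain
\[
\E[\Phi_{t+1}\mid r_t]\ \le\ \Phi_t\,e^{z}\bigl(1-q+qe^{-K/m_t}\bigr)
\ \le\ \Phi_t\,e^z(1-z)\ \le\ \Phi_t .
\]
Therefore $e^K\Pr(r_T\ge m_T)\le\E[\Phi_T]\le\Phi_1\le e^{Kn/m_1}$.
\end{proof}

The main theorem follows at once.

\begin{theorem}\label{thm:main}
When all players use $\cP$, they all succeed before the deadline
$t_0\le(e+1/K)(M+K\ln M)$, except with probability at most
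$\exp(-K(1-n/M))$. In particular, $(\star)$ holds.
\end{theorem}

\begin{proof}
The sequence~\eqref{eq:protocol} satisfies~\eqref{eq:slow} with $T=t_0$,
because $\sigma(m_t,1/m_t)\ge1/e$. As $m_{t_0}=1$, Lemma~\ref{lem:potential}
bounds the probability that anyone is pending at $t_0$. For $(\star)$, take
$M=4n/3$ and $K=4\sqrt n$. The failure probability is at most $e^{-\sqrt n}$.
Since $e<3$, for large $n$ we have $t_0\le(4e/3+o(1))n<(1+e)n$, which is below
$n(1+e/(1-\beta))$ for every $\beta\in(0,1)$.
\end{proof}

Other parameters give more. For a constant $\varepsilon>0$, the choice
$M=(1+\varepsilon/6)n$ and $K=\varepsilon n/(6\ln n)$ gives
$t_0\le(e+\varepsilon)n$ for large $n$, with failure probability
$\exp(-\Omega(n/\log n))$.

\section{The original interval protocol}
\label{sec:intervals}

In this section we determine when the protocol $\cQ_\beta$ of~\cite{CGNRS16}
is efficient. Fix $\beta\in(0,1)$; implied constants may depend on it. Let
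$n_j=\beta^jn$, and define $k$ by $n_{k+1}\le\sqrt n<n_k$. The protocol runs
through consecutive intervals $I_1,\dots,I_{k+1}$ and uses probability $1/n_j$
in $I_j$. For $j\le k$, interval $I_j$ has
$\ell_j=\lfloor en_j/\beta\rfloor$ slots. Interval $I_{k+1}$ has $n$ slots
and is followed by the deadline. Thus, for large $n$,
\[
t_0\le1+n+\frac{e(n-n_k)}{1-\beta}\le n\Bigl(1+\frac{e}{1-\beta}\Bigr).
\]
The equilibrium argument of Section~\ref{sec:protocol} applies unchanged.

Let $F(y)=\int_1^y e^u\,du/u$. On $[1,\infty)$, the function $F(y)-ey$
increases strictly from $-e$ to $\infty$. Denote its zero by $1/\beta^*$, so
that $\beta>\beta^*$ exactly when $F(1/\beta)<e/\beta$. From
$F(3)\approx8.04<3e$ and $F(4)\approx17.7>4e$ we get $1/4<\beta^*<1/3$.
Numerically, $\beta^*\approx0.330$.

\begin{theorem}\label{thm:positive}
If $\beta>\beta^*$, then under $\cQ_\beta$ all players succeed before $t_0$,
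except with probability $\exp(-\Omega(\sqrt n))$.
\end{theorem}

\begin{proof}
By continuity, there is a constant $\gamma>1$ with
$F(\gamma/\beta)-F(\gamma)<e/(\beta\gamma)$. Set $K=(\gamma-1)\sqrt n$ and
$m_1=\gamma n$. For $t\in I_j$ with $j\le k$, set
\[
m_{t+1}=\max\Bigl\{\gamma n_j,\ \frac{m_t}{1+x_t}\Bigr\},\qquad
x_t=\frac{\sigma(m_t,1/n_j)}{m_t+K}.
\]
We check by induction on $j$ that the estimate reaches $\gamma n_j$ by the end
of $I_j$. During $I_j$, the ratio $y=m_t/n_j$ starts at $\gamma/\beta$ and
stays in $[\gamma,\gamma/\beta]$. As $n_j>\sqrt n$, we have
$m_t+K\le\gamma yn_j$ and $\sigma(m_t,1/n_j)=(1+o(1))ye^{-y}$, uniformly in
$j$ and $t$. So a step that does not reach $\gamma n_j$ lowers $\ln y$ by at
least $(1-o(1))e^{-y}/(\gamma n_j)$. Since $dF=e^y\,d(\ln y)$, it lowers
$F(y)$ by at least $(1-o(1))/(\gamma n_j)$. If all $\ell_j$ steps were of this
kind, $F(y)$ would fall by at least $(1-o(1))e/(\beta\gamma)$, contrary to the
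choice of $\gamma$.

By Lemma~\ref{lem:potential}, fewer than $\gamma n_k$ players enter $I_{k+1}$,
except with probability $\exp(-\Omega(\sqrt n))$. We finish as
in~\cite{CGNRS16}. With $p=1/n_{k+1}$, each of these players, while pending,
succeeds in each slot with probability at least
$p(1-p)^{\gamma/(\beta p)}=\Omega(1/\sqrt n)$. The probability that one of
them outlasts all $n$ slots is at most $n\exp(-\Omega(\sqrt n))$.
\end{proof}

For the remaining values of $\beta$, the first intervals are overloaded and
the protocol falls behind its own estimate. Appendix~\ref{app:negative} makes
this precise.

\begin{theorem}\label{thm:negative}
If $\beta\le\beta^*$, then $\cQ_\beta$ is not efficient. The probability that
some player never succeeds is $\Omega(1)$, and it tends to $1$ if
$\beta<\beta^*$.
\end{theorem}

\appendix

\section{Proof of Theorem~\ref{thm:negative}}
\label{app:negative}

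Here $\beta<1/3$ and $F(1/\beta)\ge e/\beta$. We show that a small relative
excess of pending players quadruples from one interval to the next, until it
is too large to be cleared.

\medskip\noindent\textbf{Crossing times.} Let $j\le k$ and
$1\le u<v\le2/\beta$, and suppose that at least $vn_j$ players enter $I_j$.
Imagine $I_j$ prolonged indefinitely, and let $W$ be the number of its slots
with $r_t\in[un_j,vn_j]$. If $W>\ell_j$, then at least $un_j$ players remain
after the actual interval. The times spent at the integer levels $r$ in this
range are independent geometric variables with means
$1/\sigma(r,1/n_j)=e^y/y+O(1/n_j)$, where $y=r/n_j$. Hence
\begin{equation}\label{eq:crossing}
\E[W]=n_j\bigl(F(v)-F(u)\bigr)+O(1),\qquad \operatorname{Var}(W)=O(n_j).
\end{equation}

\medskip\noindent\textbf{Growth of the excess.} There is a constant $c>0$ such
that, for $0\le\delta\le1$,
\begin{equation}\label{eq:growth}
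F\Bigl(\frac{1+\delta}{\beta}\Bigr)-F(1+4\delta)
\ \ge\ F\Bigl(\frac1\beta\Bigr)
+\int_0^\delta\Bigl(\frac{e^{3+3s}}{1+s}-\frac{4e^{1+4s}}{1+4s}\Bigr)ds
\ \ge\ \frac e\beta+c\delta .
\end{equation}
Indeed, $(1+4s)/(1+s)\ge1+s\ge e^{s/2}$ on $[0,1]$, so the ratio of the two
terms in the integrand is at least $e^{3/2}/4>1$.

For an integer $J\ge2$ chosen below, let $\delta_j=4^{j+1-J}$. Let $A_j$ be
the event that at least $(1+\delta_j)n_j$ players remain after $I_j$. Both
choices of $J$ will satisfy $J\le k$ and $\min_{j\le J}\delta_jn_j\to\infty$.
Then \eqref{eq:crossing}, \eqref{eq:growth} and Chebyshev's inequality give
\begin{equation}\label{eq:step}
\Pr(\text{not }A_{j+1}\mid A_1,\dots,A_j)=O\bigl(1/(\delta_j^2n_j)\bigr)
\qquad(1\le j<J).
\end{equation}
For $A_1$ we use~\eqref{eq:crossing} with $u=1+\delta_1$ and $v=1/\beta$.

If $\beta<\beta^*$, take for $J$ a constant so large that
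$F(1/\beta)-F(1+\delta_1)>e/\beta$. Chebyshev's inequality gives
$\Pr(A_1)\to1$, and then~\eqref{eq:step} gives $\Pr(A_J)\to1$. In this case
$n_J=\Theta(n)$.

If $\beta=\beta^*$, choose $J$ with $C\le\delta_1\sqrt n<4C$, where $C$ is a
large constant. Since $16\beta>1$, the bounds in~\eqref{eq:step} decrease
geometrically, and their sum is $O(1/C^2)\le1/2$. In the first interval, $W$
has mean $\ell_1-O(C\sqrt n)$ and variance $\Theta(n)$. It is a sum of
$\Theta(n)$ independent variables with bounded third moments, so Lyapunov's
central limit theorem gives $\Pr(A_1)=\Omega(1)$. Hence $\Pr(A_J)=\Omega(1)$.
In this case $4^J=\Theta(\sqrt n)$ and $\beta>1/4$, so
$n_J\ge n^{1/2+\Omega(1)}$.

\medskip\noindent\textbf{The remaining intervals.} On $A_J$, at least $5n_J$
players remain after $I_J$. The intervals $I_{J+1},\dots,I_k$ together have at
most $en_J/(1-\beta)<4.5\,n_J$ slots, so at least $n_J/2$ players enter
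$I_{k+1}$. There they transmit with probability at least $1/\sqrt n$. The
probability of any success in $I_{k+1}$ is therefore at most
$n^2(1-1/\sqrt n)^{n_J/2-1}=o(1)$. If there is none, these players reach the
deadline and collide forever. \qed

\end{document}
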